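# The quivers of finite multiplicative type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quiver has finite multiplicative type if its representation ring, modulo nilpotents, is a finitely generated abelian group. Kinser proved that rooted trees have this property and asked for a classification by forbidden minors. We give the classification over every field. There are 74 forbidden minors, eight of them wild, and we list the quivers that avoid them. For these quivers the reduced representation ring is $\mathbb Z^n$. For all others it is not even finitely generated as a ring.

## 1. Introduction

Let $K$ be a field and $Q$ a finite connected quiver. The *representation ring* $R(Q)$ is the free abelian group on the indecomposable finite-dimensional representations of $Q$, with multiplication given by the pointwise tensor product. Following Kinser [K2], $Q$ has *finite multiplicative type* if $R(Q)_{\rm red}$ is a finitely generated abelian group. A representation is *algebraic* if only finitely many indecomposables occur as summands of its tensor powers.

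### Previous results

Dynkin quivers have finite multiplicative type by Gabriel's theorem. Herschend computed their representation rings in types $A$, $D$ and $E_6$ [H1, H2].

The main theorem of [K2] is that *rooted trees* (trees with one sink) have finite multiplicative type. Kinser also showed that the property passes to minors, which are obtained by deleting vertices and arrows and contracting arrows. It fails for the loop and for certain orientations of $\tilde D_4$ and $\tilde E_6$. He deduced from Kruskal's theorem that a finite list of forbidden minors exists for each field. He posed the problem of finding it, even over $\mathbb C$, and noted that the answer might depend on $K$ [K2, §6].

Later work constructed idempotents in $R(Q)$ [KS] and studied Kinser's representations of rooted trees [KM, BBS]. To my knowledge, the classification has remained open.

### The forbidden minors

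Let $S(w_1,\dots,w_r)$ be the star whose arms, read outwards from the centre, are the words $w_j$. The letter $i$ denotes an arrow pointing towards the centre, and $o$ an arrow pointing away. The symbol $[\alpha,\beta]$ stands for any word with $\alpha$ letters $i$ and $\beta$ letters $o$. A final $Y$ means that two extra leaves point to the last vertex of the arm.

The *forbidden quivers* are the following and their opposites. The counts include opposites.

| | Quiver | Type | Count |
|---|---|---|---|
| M0 | the loop | $\tilde A_0$ | 1 |
| M1 | $S(i,i,o,o)$ | $\tilde D_4$ | 1 |
| M2 | $S([1,1],[1,1],[1,1])$ | $\tilde E_6$ | 4 |
| M3 | $S(ii,oo,[1,1])$ | $\tilde E_6$ | 2 |
| M4 | $S(i,[1,2],[1,2])$ | $\tilde E_7$ | 12 |
| M5 | $S(i,ooo,[2,1])$ | $\tilde E_7$ | 6 |
| M6 | $S(i,[1,1],[1,4])$ | $\tilde E_8$ | 20 |
| M7 | $S(i,oo,[3,2])$ | $\tilde E_8$ | 20 |
| M8 | $S(i,oo,oY)$ | wild | 2 |
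| M9 | $S(ii,o,ooY)$ | wild | 2 |
| M10 | $S(i,[1,1],oooY)$ | wild | 4 |

The quivers M1–M7 are exactly the orientations of $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$ for which the tensor unit has defect zero.

### The permitted quivers

The *spine* of a tree quiver is the smallest subtree containing all its sinks. All other arrows point towards the spine. Suppose that the spine is a path or a single vertex. Arbitrary rooted trees may be attached at its ends.

We say that $Q$ has **type I** if nothing is attached at an interior vertex of the spine.

Suppose instead that the only interior attachment is one directed path $i^k$, with $k\ge1$, at a vertex $c$. Let $A$ and $B$ be the other two branches at $c$. Let $\beta(A),\beta(B)\ge1$ count their arrows pointing away from $c$. We say that $Q$ has **type II** if, for one of the two labellings of the branches, $\beta(A)=1$ and one of the following holds:

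- **(a)** $\beta(B)=1$.
- **(b)** $k=1$ and $A=o$.
- **(c)** $k=1$, $A$ is a path, and $\beta(B)=2$.
- **(d)** $k=2$, $A=o$, $B$ is a path, and $\beta(B)=2$.
- **(e)** $k=1$, $A\in\{io,oi\}$, $B$ is a path, and $\beta(B)=3$.

**Theorem 1.1.** *Over any field $K$, the following are equivalent.*

1. *$Q$ has finite multiplicative type.*
2. *$R(Q)_{\rm red}$ is a finitely generated ring.*
3. *$R(Q)_{\rm red}\cong\mathbb Z^n$ as a ring, for some $n$.*
4. *No forbidden quiver is a minor of $Q$.*
5. *$Q$ or $Q^{\rm op}$ has type I or II.*

*If $K$ is not algebraic over a finite field, they are also equivalent to every representation of $Q$ being algebraic.*

**Theorem 1.2.** *Suppose these conditions hold. There are functors $\Phi_1,\dots,\Phi_n$ from representations to vector spaces, compatible with $\oplus$ and $\otimes$, such that the functions $r_j=\dim\Phi_j$ give the isomorphism in (3).*

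*Every representation $V$ is algebraic. For large $l$, the multiplicity of a given indecomposable in $V^{\otimes l}$ has the form $\sum_jp_j(l)\,r_j(V)^l$, with $p_j\in\mathbb Q[l]$.*

We enlarge $Q$ to a finite category, called a frame, by adjoining images, intersections and pushouts (§2). We prove a splitting theorem for tensor powers whenever the frame is complete (§3), and construct complete frames in types I and II (§4). We exclude the forbidden quivers in §5 and show in §6 that the two lists are complementary.

The strategy of splitting summands off tensor powers, and the use of cycles to obstruct finiteness, come from [K2]. Lemma 3.1 is the standard lifting argument for Reedy categories [Ho, §5.2]. The summands it produces are analogues of Ringel's tilting modules [R]; see [DS] for the connection with Reedy categories.

## 2. Frames

A *frame* is a finite category whose objects are partitioned into a sequence of *blocks*. It has a distinguished class of *quotient maps* $x\twoheadrightarrow y$, which contains the identities and is closed under composition. We require the following.

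- **(F1)** There is no morphism from a block to an earlier block. Each block, as a full subcategory, is a lattice. Its morphisms are called *inclusions* and written $x\subseteq y$.
- **(F2)** Every morphism is uniquely a quotient map followed by an inclusion. The middle object is its *image*.
- **(F3)** Every morphism is a monomorphism in the categorical sense, as in a poset.
- **(F4)** Given $x\to y$ and $x_0\subseteq x$, with image $y_0\subseteq y$, we have $x_0=x\times_yy_0$.

"Subobject" and "quotient" always refer to inclusions and quotient maps. A *subquotient* is obtained by iterating both.

Write $h_x=\operatorname{Hom}(-,x)$. By (F3), a morphism $u\to x$ identifies $h_u$ with a subpresheaf of $h_x$. For a presheaf $D$ we write $u\in D$ for a specified element of $D(u)$, and $h_u$ for the subpresheaf it generates. We also use a formal symbol $\varnothing$, with $h_\varnothing=\varnothing$, whose images and meets are $\varnothing$.

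A subpresheaf $E\subseteq D$ is *saturated* if, for $w\in D(u)$ and $e:u'\twoheadrightarrow u$, the condition $we\in E$ implies $w\in E$. Let $\langle u\rangle$ be the smallest saturated subpresheaf containing $u\in D$. When $D=h_x$, this is $h_z$, where $z$ is the image of $u$.

### 2.1 Adjoining a block

Let $D$ be a finite presheaf for which all maps $h_u\to D$ are injective and
$$h_u\cap\langle u_0\rangle=h_{u_0}\qquad(u_0\subseteq u\in D).\tag{2.1}$$
Let $\Gamma$ be the poset of the subpresheaves $\langle u\rangle$, together with a greatest element $t$. This is either a new element or, when we say so, $D$ itself. The elements of $\Gamma$ are called *generators*.

The new block $S$ consists of the nonempty upper sets of $\Gamma$, ordered by reverse inclusion. It contains $\Gamma$ as the principal upper sets. Every element of $S$ is a meet of generators, and every generator $g$ satisfies
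$$s\wedge s'\subseteq g\quad\Longrightarrow\quad s\subseteq g\ \text{ or }\ s'\subseteq g.\tag{2.2}$$

For an old object $u$, put $\operatorname{Hom}(u,s)=\{w\in D(u):\langle w\rangle\subseteq s\}$. The new quotient maps are the morphisms $w:u\to\langle w\rangle$. The result is a frame with last block $S$: axioms (F1)–(F3) are immediate, and (F4) is (2.1). Existing pullbacks remain pullbacks.

We use this construction in two ways.

**Vertex blocks.** Let $Q$ be a tree quiver. Take its vertices in an order in which tails precede heads. For a vertex $q$, use $D=\bigsqcup_{p\to q}h_{t_p}$, with a new top $t_q$. Condition (2.1) follows from (F4). The arrows $t_p\to t_q$ are the *basic maps* into this block.

**Closing at an object.** This operation completes two nonidentity quotient maps $x\twoheadrightarrow a$ and $x\twoheadrightarrow b$ to a square of quotient maps, called a *closing square*. Closing squares will be pullbacks in the frame. A *good square* is a pasting of closing squares already constructed, so it is also a pullback.

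Suppose the subobjects of $x$ form a chain. Let $x^-$ be the largest proper one, with images $a^-\subseteq a$ and $b^-\subseteq b$. Suppose the maps $x^-\twoheadrightarrow a^-,b^-$ lie in a good square, with fourth corner $d$. If $x$ has no proper subobject, put $x^-=a^-=b^-=d=\varnothing$.

Glue $h_a,h_b,h_d$ to a presheaf $D$ in which
$$h_a\cap h_b=h_x,\qquad h_a\cap h_d=h_{a^-},\qquad h_b\cap h_d=h_{b^-}.$$
All three pieces embed in $D$. Indeed, in each piece the two gluing loci meet in $h_{x^-}$, by (F4) and the pullback property of the good square.

**Lemma 2.1.** *Let $u\in D$.*

1. *If $u\in h_d$ has image $d_0\subseteq d$, then $\langle u\rangle=h_{d_0}$.*
2. *If $u\in h_a$ has image $a_0\subsetneq a$, then $\langle u\rangle=h_{a_0}\cup h_{d_0}$, where $d_0$ is the image of $a_0\wedge a^-$ in $d$. Moreover, $\langle u\rangle\cap h_a=h_{a_0}$. The same holds for $b$.*
3. *$\langle a\rangle=\langle b\rangle=D$.*

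*Proof.* In each case, saturation forces $\langle u\rangle$ to contain the stated presheaf. This proves (3). For the other parts, note that saturation can be tested separately in $h_a,h_b,h_d$. Thus $h_d$ is saturated in $D$, which gives (1).

For (2), put $E=h_{a_0}\cup h_{d_0}$. Then $E\cap h_d=h_{d_0}$, and $E\cap h_a=h_{a_0}$ by (F4). An element of $h_x\setminus h_{x^-}$ has image $a$ in $a$, so $h_{a_0}\cap h_x\subseteq h_{x^-}$. Hence $E\cap h_b=h_{d_0}\cap h_b$. All three intersections are saturated. ∎

The lemma and (F4) give (2.1). Adjoin the block with $t=D$. Its *basic maps* are $a\twoheadrightarrow t$, $b\twoheadrightarrow t$ and, if present, $d\to t$. The closing square is $(x;a,b;t)$, and it is a pullback because $h_a\cap h_b=h_x$.

A *frame of $Q$* consists of the vertex blocks followed by finitely many closings. We will use the following consequences of the construction.

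- Apart from its top, the generators of a block are images of subobjects of the domains of its basic maps.
- Each basic map embeds the poset of subobjects of its domain in the poset of generators.
- In a vertex block, or in a closing with $x^-=\varnothing$, non-top generators coming from different basic maps are incomparable.

### 2.2 Exact modules

A *module* is a covariant functor from the frame to finite-dimensional vector spaces. It is *exact* if it sends inclusions to injections, meets in blocks to intersections, quotient maps to surjections, and closing squares to pushouts. The last condition means
$$\ker(V_x\to V_t)=\ker(V_x\to V_a)+\ker(V_x\to V_b),$$
and it implies that $V_x\to V_a\times_{V_t}V_b$ is surjective.

Exact modules are closed under direct sums and summands. They are also closed under pointwise tensor products, because
$$(U_1\otimes W_1)\cap(U_2\otimes W_2)=(U_1\cap U_2)\otimes(W_1\cap W_2)$$
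and $\ker(f\otimes g)=\ker f\otimes W+U\otimes\ker g$ for maps $f,g$ defined on $U,W$.

**Lemma 2.2.** *Restriction from exact modules on a frame of $Q$ to representations of $Q$ is a tensor equivalence.*

*Proof.* Extend a representation one block at a time. The space $V_t$ is the given vertex space or the required pushout. In the second case $V_d$ is the pushout of the good square, so it has a canonical map to $V_t$. We thus get compatible maps $V_u\to V_t$ for all $u\in D$.

Assign to $\langle u\rangle$ the image of $V_u$. This is well defined and order preserving, since the elements of $D$ whose images lie in a given subspace form a saturated subpresheaf. Assign intersections to meets. These choices are functorial and are forced by exactness. ∎

For example, consider a space $W$ with a subspace $U$ and two quotients $W/N$ and $W/N'$. Closing at $U$ adjoins $U/(U\cap N+U\cap N')$. Closing at $W$ then adjoins $W/(N+N')$.

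A frame of $Q$ is **complete** if each object $x$ having a proper quotient satisfies one of these conditions:

- All nonidentity quotient maps from $x$ factor through a single one.
- There is a closing square $(x;a,b;t)$, and each nonidentity quotient map from $x$ factors through $x\twoheadrightarrow a$ or $x\twoheadrightarrow b$.

## 3. The splitting theorem

Fix a complete frame of $Q$. A module is *distributive* if its restriction to each block is a direct sum of modules $K[{\uparrow}s]$. Here $K[{\uparrow}s]$ is $K$ on the objects containing $s$, with identity maps, and is zero elsewhere.

Distributive modules need not be exact. They are closed under sums and summands. They are closed under tensor products because $K[{\uparrow}s]\otimes K[{\uparrow}s']=K[{\uparrow}(s\vee s')]$.

**Lemma 3.1.** *Let $M$ be distributive and $V$ exact. A morphism $M\to V$ defined on a full subcategory closed under subquotients extends to the whole frame.*

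*Proof.* The subquotient relation is a partial order by (F1). It therefore suffices to extend the morphism to an object $x$ whose proper subquotients have been treated.

By distributivity, the maps $M_z\to V_z\subseteq V_x$, for $z\subsetneq x$, glue to a map on $L=\sum_{z\subsetneq x}M_z\subseteq M_x$.

By completeness, compatibility with the proper quotients of $x$ amounts to lifting a prescribed map $M_x\to Z$ to $V_x$. Here $Z$ is $0$, $V_a$ or $V_a\times_{V_t}V_b$, and $V_x\to Z$ is surjective. The map on $L$ is already a lift. Choose any lift on a complement of $L$. Naturality follows from (F2). ∎

The main work is to construct enough morphisms in the other direction.

A *form* for a module $V$ on a presheaf $E$ is a family of functionals $\varphi_w\in V_u^*$, indexed by $w\in E(u)$, with $\varphi_{wf}=\varphi_wV_f$. A form on $h_x$ is just a functional on $V_x$.

Call an inclusion $E\subseteq E'$ *fillable* if it has the following property. Suppose we are given:

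- a morphism $f:V\to M$ from an exact module to a distributive module;
- a form $\varphi$ for $V$ on $E'$;
- a form $\theta$ for $M$ on $E$, with $\theta f=\varphi|_E$.

Then $f$ factors as $V\xrightarrow{f'}M'\xrightarrow{p}M$ with $M'$ distributive, and there is a form $\theta'$ for $M'$ on $E'$ with $\theta'f'=\varphi$ and $\theta'|_E=\theta p$.

Fillable inclusions compose. Since forms glue over unions, we also have
$$E\cap E'\subseteq E'\text{ fillable}\quad\Longrightarrow\quad E\subseteq E\cup E'\text{ fillable}.\tag{3.1}$$

**Lemma 3.2.** *Let $u\to y$ be a morphism, let $u_0\subseteq u$, and let $z\subseteq y$ be the image of $u_0$. Then $h_u\cup h_z\subseteq h_y$ is fillable. We allow $u_0=\varnothing$, and also $u=u_0=\varnothing$.*

*Proof.* Induct on the block $S$ of $y$. Let $t$ be its top and $D$ its defining presheaf. Functionals on $V_y$ extend to $V_t$, so we may assume $y=t$.

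We will use the following reduction twice. If $\theta$ is defined on $h_s$ for some $s\in S$, extend that functional from $M_s$ to $M_t$. Subtract the resulting form from $\theta$, and its pullback from $\varphi$. We may thus assume that $\theta$ vanishes on $h_s$.

*Step 1: $D\cup h_g\subseteq h_t$ is fillable if $g$ is a generator or $\varnothing$.*

Assume $\theta$ vanishes on $h_g$. Put $M'_s=M_s\oplus K$ for the objects $s\in S$ not contained in $g$, and leave all other spaces unchanged. A morphism $w$ from an earlier block to such an $s$ acts by $(M_w,\theta_w)$. Inclusions act as the identity on the new summand, and morphisms to later blocks kill it.

This defines a module, because $\theta$ is a form vanishing on $h_g$. By (2.2), the set $\{s\in S:s\not\subseteq g\}$ is empty or has the form ${\uparrow}s_0$. So $M'$ is distributive. Take $f'=(f,\varphi)$, let $p$ be the projection, and let $\theta'$ be the new coordinate on $M'_t$.

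*Step 2: $u$ lies in an earlier block or is $\varnothing$.*

Now $z$ is a generator or $\varnothing$, and $h_z\cap D=\langle u_0\rangle$. By Step 1 and (3.1), it suffices to fill $h_u\cup\langle u_0\rangle\subseteq D$. For a vertex block, apply the induction hypothesis to each summand of $D$.

For a closing at $x$, use Lemma 2.1 and adjoin the three pieces of $D$ one at a time by (3.1). If $u\in h_d$ or $u=\varnothing$, the required inclusions are
$$h_u\cup h_{d_0}\subseteq h_d,\qquad h_{a^-}\subseteq h_a,\qquad h_x\cup h_{b^-}\subseteq h_b.$$
If $u\in h_a$, let $a_0$ be the image of $u_0$. There is nothing to fill if $a_0=a$. Otherwise the required inclusions are
$$h_u\cup h_{a_0}\subseteq h_a,\qquad h_{a^-}\cup h_{d_0}\subseteq h_d,\qquad h_x\cup h_{b^-}\subseteq h_b.$$
Each of the six is an instance of the induction hypothesis. The case $u\in h_b$ is symmetric.

*Step 3: $u\in S$.*

We must fill $h_u\subseteq h_t$, and may assume $\theta=0$ and $u\ne t$. Write $u=g_1\wedge\dots\wedge g_m$ with non-top generators $g_j$. The functional $\varphi$ vanishes on $\bigcap V_{g_j}$. Hence $\varphi=\sum\varphi_j$, with $\varphi_j$ vanishing on $V_{g_j}$.

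Each $g_j$ is the image of an earlier object, so $h_{g_j}\subseteq h_t$ is fillable by Step 2. Apply this successively to the $\varphi_j$, with the zero form on $h_{g_j}$, and add the results. ∎

**Theorem 3.3.** *Let $V$ be exact, and suppose it vanishes on all proper subquotients of $x$. For all sufficiently large $l$,*
$$V^{\otimes l}\cong T\oplus W,$$
*where $T$ is exact and distributive and $W_x=0$.*

*Proof.* Let $z$ be a proper subobject of $x$, or $\varnothing$. Apply Lemma 3.2 to $h_z\subseteq h_x$, with $M=0$ and with $\varphi$ running through a basis of $V_x^*$. Taking the direct sum gives a morphism $V\to M^z$ to a distributive module. It also gives a linear retraction $\rho^z:M^z_x\to V_x$ that kills $M^z_z$.

Choose $z_1,\dots,z_l$, allowing repetitions, so that every proper subobject of $x$ occurs. We obtain
$$f:V^{\otimes l}\to M=M^{z_1}\otimes\dots\otimes M^{z_l}.$$
The map $\bigotimes\rho^{z_j}$ kills $M_z$ for every $z\subsetneq x$. Together with zero maps, it therefore defines a morphism $M\to V^{\otimes l}$ on the subquotients of $x$. Extend it to $g:M\to V^{\otimes l}$ by Lemma 3.1.

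The endomorphism $gf$ is the identity at $x$. Fitting's lemma gives $V^{\otimes l}=T\oplus W$, with $gf$ invertible on $T$ and nilpotent on $W$. Thus $T$ is a summand of $M$, and $W_x=0$. ∎

**Theorem 3.4.** *If $Q$ has a complete frame, then $R(Q)_{\rm red}\cong\mathbb Z^n$ and the conclusions of Theorem 1.2 hold.*

*Proof.* Identify representations with exact modules. Those that are distributive span a subring $\mathcal T\subseteq R(Q)$. Refine the subquotient order to a total order. For an indecomposable exact distributive module $T$, let $x(T)$ be the first object of its support.

If $x(T)=x(T')=x$, Lemma 3.1 extends every linear map $T_x\to T'_x$ to a morphism. In particular, the local ring $\operatorname{End}T$ surjects onto $\operatorname{End}_KT_x$, so $\dim T_x=1$. Extending mutually inverse maps between $T_x$ and $T'_x$ shows that $T\cong T'$.

There are therefore only finitely many such indecomposables, say $T_1,\dots,T_n$. Put $\Phi_j(V)=V_{x(T_j)}$. The matrix $(r_j(T_i))$ is unitriangular in a suitable order. Thus the ring homomorphism $r=(r_j):R(Q)\to\mathbb Z^n$ restricts to an isomorphism on $\mathcal T$.

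Given $V$, let $\tau\in\mathcal T$ satisfy $r(\tau)=r(V)$. We show by induction on the size of the support that $V-\tau$ is nilpotent. Apply Theorem 3.3 at the first object of the support of $V$, and apply the induction hypothesis to $W$. For all large $l$, the class $V^l$ is then congruent modulo nilpotents to an element of $\mathcal T$. Applying $r$ shows that this element is $\tau^l$.

Modulo any prime ideal, the equations $V^l=\tau^l$ and $V^{l+1}=\tau^{l+1}$ imply $V=\tau$. So $\nu=V-\tau$ is nilpotent, and $R(Q)_{\rm red}\cong\mathcal T\cong\mathbb Z^n$.

Finally, let $e_j$ be the primitive idempotents of $\mathcal T$, and suppose $\nu^N=0$. For $l\ge N$,
$$V^l=\sum_j\sum_{s<N}\binom ls r_j(V)^{l-s}\,e_j\nu^s .$$
This proves the remaining assertions. ∎

In a rooted tree no vertex has two outgoing arrows, so the vertex blocks already form a complete frame. This recovers Kinser's finiteness theorem.

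## 4. Complete frames in types I and II

**Proposition 4.1.** *Every quiver of type I or II has a complete frame.*

The proof occupies this section. We may assume that the spine is not a single vertex.

### 4.1 A test for completeness

A family of basic maps leaving one block is *nested* if it can be ordered $f_1,f_2,\dots$ so that:

- the domains increase;
- the restriction of $f_{j+1}$ to the domain of $f_j$ factors through the quotient map of $f_j$ onto its image.

Closing produces nested maps. Indeed, the restriction of $a\to t$ to $a^-$ factors through $a^-\twoheadrightarrow d$, which begins with a basic map defined on $a^-$. The same holds for $b$.

Every nonidentity quotient map begins with the restriction of a basic map, by induction on the target block. Hence a frame is complete if every block passes the following test:

> Its outgoing basic maps form at most two nested families. Each object lying in domains from both families has been closed, using the first applicable map of each family.

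Vertex blocks off the spine will have only one outgoing basic map.

### 4.2 Layers and lines

Draw the spine from left to right, with $A$ on the left in type II. Removing its right-pointing arrows leaves directed paths, called *segments*. Call the arrows in segments, and those in the rooted tree at the right end, *vertical*. Call all other arrows *horizontal*.

When we close a vertical map $x\twoheadrightarrow a$ and a horizontal map $x\twoheadrightarrow b$, the map $a\to t$ is horizontal, while $b\to t$ and $d\to t$ are vertical. Generators are called vertical or horizontal according to the basic maps producing them.

We construct one *layer* of blocks for each segment, from left to right. A layer consists of the vertex blocks of its segment and the blocks created while processing the preceding layer. Its first block is the vertex block of the source of the segment.

An object of a layer is *active* if it is obtained from the top of the first block by taking subobjects and vertical images. In every layer that we process, the active objects of a block are the subobjects of one object, its *head*. The last layer needs no processing.

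A *line* is a sequence $S_1,\dots,S_r$ of blocks in a layer, beginning with the first, such that:

- the only vertical basic map into $S_{j+1}$ comes from $S_j$;
- the only active object in its domain is the bottom $\bot_j$ of $S_j$.

The head of $S_{j+1}$ is then the image of $\bot_j$, which is its least vertical generator.

**Advancing a line.** The head of $S_1$ maps horizontally to a vertex block $S'_1$ of the next segment. Close at $\bot_1,\dots,\bot_{r-1}$ in order. This creates blocks $S'_2,\dots,S'_r$, and a horizontal map from the head of each $S_j$ to $S'_j$. Write $x'$ for the horizontal image of an active object $x$.

The new vertical map from $S'_j$ has domain $\bot'_j$, the least horizontal generator. Hence the vertex blocks of the next segment, followed by $S'_2,\dots,S'_r$, again form a line. The active objects of $S'_j$ correspond bijectively to meets of horizontal generators, including the empty meet.

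Outside the last layer, the only exception is the vertical map leaving the block of $c$ in type II. That block has extra horizontal generators from the attached path.

In type I, each layer to be processed is a line. Advancing them all gives a complete frame by §4.1.

### 4.3 Towers

Now let $Q$ have type II. The branch $A$ consists of a path $i^po$ followed by a rooted tree. Advance lines until reaching the layer containing $c$. Number this layer $0$, so that the last layer has number $\beta(B)$.

Layer $0$ consists of a line ending in the vertex block $X$ of $c$, and one more block $F$. The horizontal generators of $X$ form two chains,
$$P_1\supset\dots\supset P_p,\qquad U_1\supset\dots\supset U_k.$$
Let $P_0$ be the top of $X$. The vertical map to $F$ has domain $P=P_p$. If $A=i^poi^q$, the non-top horizontal generators of $F$ form a chain with $q$ elements.

More generally, call a layer a *tower* if it consists of a line $S_1,\dots,S_r$ and a block $F$, with a distinguished block $X=S_h$ and an object $P\in X$, satisfying the following conditions.

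**(T1)** The vertical maps outside the line are $P\to F$ and, if $r>h$, a map from the top of $S_r$ to $F$. In the latter case the line maps after $X$ have the form
$$P\supset u\twoheadrightarrow\operatorname{top}S_{h+1}\twoheadrightarrow\dots\twoheadrightarrow\operatorname{top}S_r,$$
and the two resulting maps $u\to F$ agree.

**(T2)** The active subobjects of $P$ form a chain with at least two elements. Each $S_j$ with $h<j<r$ has one active object. If $r>h$, the active objects of $S_r$ form a chain.

List the active subobjects of $P$ in decreasing order. If $r>h$, replace the last by the decreasing list of active objects of $S_r$. Call the resulting list $x_0,\dots,x_m$, with images $\bar x_0\supset\dots\supset\bar x_m$ in $F$. The head of $F$ is $\bar x_0$. Layer $0$ is a tower with $r=h$ and $m=k$.

**Advancing a tower.** Advance its line. Then close at $x_m,\dots,x_0$ in order, using the map to $F$ and the horizontal map. Call the new blocks $G_m,\dots,G_0$.

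The necessary good squares exist. The object $x_m$ has no proper subobject. For $j<m$, either $x_j^-=x_{j+1}$, or $x_j^-=\bot_h$ and we paste the squares at $\bot_h,\dots,\bot_{r-1},x_{j+1}$.

The new vertical maps are $x'_j\twoheadrightarrow\operatorname{top}G_j$ and $\operatorname{top}G_{j+1}\to G_j$. The new line continues with $G_m$.

Every block of the old layer now passes the test in §4.1. In each block of the new layer, the outgoing vertical maps are nested. So the frame is complete if the new layer is the last. **This proves case (a).**

If $m=1$, the new layer satisfies (T1), with $X=S'_h$, $P=x'_0$ and $F=G_0$. To check (T2), we use two consequences of the description of active objects in §4.2.

- **(R1)** If the active objects of $X$ not containing $x_0$ form a chain, so do the active subobjects of $x'_0$.
- **(R2)** If the subobjects of $\bar x_m$ form a chain, the active objects of $G_m$ form a chain of the same length.

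**Case (b).** We claim that each layer to be processed is a tower with $m=1$, that the active objects of $X$ form a chain, and that $\bar x_1$ is the bottom of $F$. This holds in layer $0$.

Assume it for one layer. The horizontal generators of the new $X$ form a chain, with exactly one below $x'_0$. By (R2), $G_1$ has one active object. This gives the first two assertions for the next layer.

The generators of the new $F$ come from active objects of the old $F$, subobjects of $x'_0$, and objects of $G_1$. All their images contain the image of the bottom of the new $X$. This gives the third assertion. We can therefore advance to the last layer.

**Case (c).** Write $A=i^poi^q$, and let $z$ be the head of $X$ in layer $0$. Its active objects are $z\wedge P_j$ and $z\wedge P_j\wedge U_1$, for $0\le j\le p$. Thus (R1) applies.

All vertical generators of $F$ contain $\bar x_1$. So the subobjects of $\bar x_1$ form a chain with $q+1$ elements, and (R2) applies. Layer $1$ is therefore a tower, and advancing it completes the frame.

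### 4.4 Cases (d) and (e)

Now $B$ is a path. In every block along a line or an advanced line, the vertical generators form a chain. This is clear for the vertex blocks. It propagates along the line because the subobjects of $\bot'_j$ are its meets with vertical generators.

Consider layer $0$ in case (d), and layer $1$ in case (e). The latter is a tower by the argument for (c).

**Lemma 4.2.** *This tower has $m=2$ and $r\le h+1$. Moreover:*

1. *The active objects of $X$ not containing $x_0$ form a chain.*
2. *Every active object in the block of $x_1$, except the bottom, contains $x_1$.*
3. *The generators of $F$ not containing $\bar x_1$ form a chain with least element $\bar x_2$.*

*Proof.* In case (d), the active objects of $X$ are $x_0\supset x_1\supset x_2$. Every object of $X$ either contains $x_1$ or belongs to the chain of subobjects of $U_2$. The assertions follow.

In case (e), let $F^0$ be the block $F$ of layer $0$, and let $w\in F^0$ be the image of the bottom of that layer's $X$. Each vertical generator of $F^0$ either contains its head or comes from the chain of subobjects of $U_1$.

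Let $H=S_{h+1}$ in layer $1$. The generators of $F$ come from the active objects of $F^0$, the objects of $H$, and the subobjects of $P$. The top of $H$ and $w$ have the same image in $F$.

Suppose $A=oi$. The active objects of $X$ form a chain, with two contained in $P$. Those of $H$ are $x_1\supset x_2$. Let $\tau$ be the unique horizontal generator of $F^0$, and let $s\in H$ be the image of $w\wedge\tau$.

Every subobject of $P$ has image containing $\bar x_1$. The generators in (3) must therefore come from the active subobjects of $\tau$ or from the subobjects of $s$. Both families are chains. The least element of the first has the same image as the greatest element of the second, and the least element of the second is $x_2$.

Suppose $A=io$. The horizontal generators of $X$ are the images of $z$, $z\wedge P_1$, $z\wedge U_1$ and $z\wedge P_1\wedge U_1$ from layer $0$. Call them $z',P,U',u$. The active subobjects of $P$ are the meets of the head with $P$, $P\wedge U'$ and $u$. The first two are $x_0$ and $x_1$, and $H$ has the single active object $x_2$. This gives (1) and (2).

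A subobject of $P$ not containing $x_1$ lies in $u$, so its image in $F$ comes from $H$. The active objects of $F^0$ form a chain ending in $w$, and the objects of $H$ form a chain ending in $x_2$. Their images concatenate, which gives (3). ∎

Advance this tower. We reach the next-to-last layer, consisting of a line ending in $G_2$ and the blocks $G_1$ and $G_0$. From now on put $X=S'_h$, $P=x'_0$ and $F=G_0$. Let $y$ be the largest active subobject of $x'_1$. We have the following facts.

- The active subobjects of $P$ form a chain, by (1) and (R1).
- The only proper subobject of $y$ is the bottom of its block, by (2).
- $G_2$ has one active object, by (3) and (R2). Any line block strictly between the block of $y$ and $G_2$ also has one.
- The active objects of $G_1$ form a chain, whose least element is the image of the bottom of $G_2$.

To see the last fact, note that the head of $G_1$ is the image of $y$. By (3), the horizontal generators of $G_1$ form a chain ending in the image of the top of $G_2$. The images of the objects of $G_2$ continue this chain. The remaining generators come from subobjects of $x'_1$. By (2), each such subobject either contains $y$ or maps to $G_1$ through $G_2$.

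We finish with six steps.

1. Advance the line, and close at the bottom of $G_2$. Call the resulting block $E$. Its objects form a chain, since its only horizontal generator is its top.
2. Close at $y$, using its map to $G_1$ and its horizontal map. The good square is the pasting of the squares at the bottoms, from the block of $y$ to $G_2$. The new block $G'_1$ receives basic maps from the head of $G_1$ and the top of $E$.
3. Close at the bottom of $G_1$, using its maps to $F$ and $E$. The new block $N$ receives a basic map from the top of $E$.
4. Close at all objects of $E$ in increasing order, using the maps to $N$ and $G'_1$.
5. Close at the remaining active objects of $G_1$ in increasing order, using the maps to $F$ and $G'_1$. For the first good square, paste the square of Step 3 to the last square of Step 4.
6. Close at the remaining active subobjects of $P$ in increasing order, using the map to $F$ and the horizontal map. For the first good square, paste the squares at the bottom of $X$ (only if $y\notin X$), at $y$, and at the head of $G_1$.

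Within Steps 4–6, each later closing uses the preceding square as its good square.

In each block of the next-to-last layer, the vertical maps are nested and so are the horizontal maps. Every object in domains of both kinds has been closed using the first applicable maps. In the last layer, each block except $E$ has at most one nested family of outgoing maps. The block $E$ has two outgoing maps, and all its objects were closed in Step 4.

The frame is therefore complete. This proves Proposition 4.1. ∎

*Example.* For $S(ii,o,oo)$, the vertex blocks have sizes $1,2,3,4,4,5$. Advancing the tower adds blocks of sizes $1,2,3$. The six steps add blocks of sizes $1,1,2,1,1,2,3$. The total is $36$, the number of positive roots of $E_6$.

## 5. The forbidden quivers

### 5.1 Monodromy

Let $V$ be a representation over an algebraic closure $\bar K$. A *pair* at a vertex is a vector $v$ and a functional $\varphi$ there, with $\varphi(v)\ne0$. Let $\sim$ be the equivalence relation generated by
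$$(v,\psi V_a)\sim(V_av,\psi)$$
for arrows $a$. A chain of these elementary equivalences from $(v,\varphi)$ to $(\lambda v,\lambda^{-1}\varphi)$ is a *loop of monodromy $\lambda$*. It lies over a closed walk in the underlying graph.

Say that $Q$ *has monodromy* if, over one fixed closed walk, all but finitely many $\lambda\in\bar K^*$ occur as $V$ varies. This property passes from a minor to $Q$: put identities on contracted arrows and zeros on deleted parts.

**Lemma 5.1.** *If $Q$ has monodromy, then $R(Q)_{\rm red}$ is not a finitely generated ring. If also $K$ is not algebraic over a finite field, some representation of $Q$ is not algebraic.*

*Proof.* We use Kinser's global tensor functor [K1; K2, §1]. For any connected quiver, this is an additive endofunctor of its representations that preserves tensor products and the unit. Its values have all arrows invertible, and it fixes every representation with that property.

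Pull a representation back to the cycle defined by the closed walk, and apply this functor. Take the multiset of eigenvalues of the composite around the cycle. This defines a ring homomorphism
$$\chi:R(Q)\to\mathbb Z[\bar K^*],$$
whose target is reduced.

A loop of monodromy $\lambda$ is defined over a finite extension of $K$. Its vectors span a subrepresentation of the pullback, and the kernels of its functionals form a complement. After restriction of scalars to $K$, we get a representation $V$ such that $\lambda$ occurs in $\chi(V)$.

A finitely generated subring of $\mathbb Z[\bar K^*]$ is supported on a finitely generated subgroup, which cannot be cofinite. This proves the first assertion.

For the second, choose $\lambda$ of infinite order. The coefficients of $\chi(V)$ are nonnegative, so $\lambda^l$ occurs in $\chi(V^{\otimes l})$ for every $l$. Thus $V$ is not algebraic. ∎

**Proposition 5.2.** *Every forbidden quiver has monodromy.*

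Duality preserves the property, and M0 clearly has it. The other cases use two constructions.

**Cross-ratios.** Take vectors $v_1,v_2$ and functionals $\varphi_1,\varphi_2$ at one vertex, with all $\varphi_r(v_s)\ne0$. Say that $v_s$ *links* if $(v_s,\varphi_1)\sim(v_s,\mu\varphi_2)$ for some scalar $\mu$. Say that $\varphi_r$ *links* if $(v_1,\varphi_r)\sim(\mu v_2,\varphi_r)$ for some $\mu$.

If all four link, concatenation gives a loop of monodromy
$$\frac{\varphi_1(v_1)\varphi_2(v_2)}{\varphi_1(v_2)\varphi_2(v_1)}.$$
Below, this cross-ratio is a nonconstant rational function of generically chosen subspaces. It therefore takes all but finitely many values.

**Flags.** Put a space $W$ at the centre of a star. For an arm $[\alpha,\beta]$, choose a flag
$$0=N_0\subset N_1\subset\dots\subset N_\beta\subset P_\alpha\subset\dots\subset P_1\subset P_0=W.$$
Put $P_a/N_b$ at the vertex reached after $a$ letters $i$ and $b$ letters $o$. Travelling along the arm and back gives the following moves on pairs, whatever the order of the letters.

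- **Move $(N_b)$.** If $v\in P_\alpha$ and $\varphi(N_b)=0$, add any element of $N_b$ to $v$.
- **Move $(P_a)$.** If $v\in P_a$ and $\varphi(N_\beta)=0$, add to $\varphi$ any functional vanishing on $P_a$.

For an arm $i$ we call the subspace $U$. A pair in $U$ is equivalent to the pair in $W$ given by any extension of its functional. We omit the index when a flag has only one $N$ or only one $P$.

### 5.2 The Euclidean cases

**M1.** Take four generic lines in a plane. Let $v_1,v_2$ span the two subspaces, and let $\varphi_1,\varphi_2$ define the two quotients. All four link.

**M2.** In $\bar K^3$, give the three arms the flags
$$\langle e_2-e_3\rangle\subset\langle e_2,e_3\rangle,\quad\langle e_3-e_1\rangle\subset\langle e_3,e_1\rangle,\quad\langle e_1-\lambda e_2\rangle\subset\langle e_1,e_2\rangle.$$
Visiting the ends of the arms gives
$$(e_2,(\lambda,1,1))\sim(e_3,(1,1,1))\sim(e_1,(1,\lambda^{-1},1))\sim(\lambda e_2,(1,\lambda^{-1},\lambda^{-1})).$$

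**M4.** Take $\dim W=4$ and $\dim U=2$, with generic complete flags $N_1\subset N_2\subset P$ and $N'_1\subset N'_2\subset P'$. Let $v_1,v_2$ span $U\cap P$ and $U\cap P'$. Let $\varphi_1,\varphi_2$ have kernels $N'_1+N_2$ and $N_1+N'_2$.

To link $v_1$, re-extend both functionals from $U$ so that they kill $N_2$, and use $(P)$. To link $\varphi_1$, move $v_2$ into $P$ by $(N'_1)$, and then use $(N_2)$. The other two links are symmetric.

**M5.** Take the same dimensions, with generic complete flags $N_1\subset N_2\subset N_3$ and $N'\subset P'_2\subset P'_1$. Let $v_1,v_2$ span $U\cap P'_1$ and $U\cap(N_1+P'_2)$. Let $\varphi_1,\varphi_2$ have kernels $N_3$ and $N_2+N'$.

- To link $\varphi_1$, use $(N_3)$.
- To link $\varphi_2$, move both vectors into $P'_2$ by $(N_2)$, and use $(N')$.
- To link $v_1$, use $(P'_1)$ to make $\varphi_2$ proportional to $\varphi_1$ on $U$.
- To link $v_2$, re-extend both functionals from $U$ to kill $N_1+N'$. Move $v_2$ into $P'_2$ by $(N_1)$, and use $(P'_2)$.

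In M4 and M5, the four hyperplanes used are the coordinate hyperplanes of a basis adapted to the two flags. They cut out four generic lines in $U$, so the cross-ratio is nonconstant.

**M3, M6 and M7.** Suppose a three-dimensional vertex space has three generic flags $L_j\subset\Pi_j$, each a line in a plane. Let $v_1,v_2$ span $L_1$ and $\Pi_1\cap\Pi_3$. Let $\varphi_1,\varphi_2$ have kernels $\Pi_2$ and $L_2+L_3$. The cross-ratio varies with $L_1$.

Suppose the following equivalences hold.

1. $(v_1,\varphi)\sim(v_1,\varphi')$ if the functionals agree on $L_1$, and $(v_2,\varphi)\sim(v_2,\varphi')$ if they agree on $\Pi_1$.
2. For $Z=L_2$ or $\Pi_2$, we have $(v,\varphi)\sim(v',\varphi)$ whenever $v\in L_1$, $v'\in\Pi_3$, $v-v'\in Z$ and $\varphi(Z)=0$.
3. Pairs with $v\in\Pi_3$ and $\varphi(L_3)=0$ are equivalent if they induce the same pair on $\Pi_3/L_3$.

Then $v_1$ links by (1), and $\varphi_1$ links by (2). For $v_2$, use (1) to make $\varphi_1$ kill $L_3$, and apply (3). For $\varphi_2$, use (2) to move $v_1$ along $L_2$ into $\Pi_3$, and apply (3).

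For **M3**, conditions (1)–(3) are moves along the three arms, with $\dim W=3$.

For **M6**, take $\dim W=6$ and $\dim U=3$. Choose generic flags $N\subset P$, of dimensions $2,4$, and $N'_1\subset\dots\subset N'_4\subset P'$, of dimensions $1,\dots,5$. The three flags in $U$ are cut out by
$$P\subset P+N'_1,\qquad N+N'_2\subset N+N'_3,\qquad N'_4\subset P'.$$

For the first part of (1), extend the functional to kill $N$ and use $(P)$. For the second, extend both functionals to kill $N+N'_1$. They then agree on $P+N'_1$. Move $v_2\in P'$ into $P$ by $(N'_1)$, and use $(P)$.

For (2), extend $\varphi$ to kill $N+N'_b$, where $b=2$ or $3$. Write $v'-v=n+n'$ with $n\in N$ and $n'\in N'_b$. The moves $(N)$ and $(N'_b)$ join $v$ and $v'$ to $v+n=v'-n'$. For (3), extend the functionals to kill $N'_4$, and pass to $P'/N'_4$.

For **M7**, take the same dimensions, with generic flags $N_1\subset N_2$ and $N'_1\subset N'_2\subset P'_3\subset P'_2\subset P'_1$. The three flags in $U$ are cut out by
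$$P'_2\subset P'_1,\qquad N_2\subset N_2+N'_1,\qquad N_1+N'_2\subset N_1+P'_3.$$

For (1), extend the functional to kill $N'_2$, and use $(P'_2)$ or $(P'_1)$.

For (2) with $Z=L_2$, extend it to kill $N_2$ and use $(N_2)$. For $Z=\Pi_2$, extend it to kill $N_2+N'_1$, move both vectors into $P'_3$ by $(N_2)$, and use $(N'_1)$.

For (3), extend the functionals to kill $N_1+N'_2$. Move the vectors into $P'_3$ by $(N_1)$, and pass to $P'_3/N'_2$.

In M6 and M7, choose a basis adapted to the two flags in $W$. The three flags in $U$ are then defined by three disjoint pairs of coordinates, so they are generic.

### 5.3 The wild cases

The arm ending in $Y$ carries a primed flag, whose last quotient $W/N'_\beta$ is a plane. We choose generic vectors $v_1,v_2$ in a specified complement of $N'_\beta$. At the two extra leaves we put the lines spanned by their images.

Both vectors link provided that, keeping $v_s$ fixed, we can change any functional to one killing $N'_\beta$. Indeed, we can then travel to the corresponding leaf. In each case below, $\varphi_1$ and $\varphi_2$ are independent on the specified complement, so the cross-ratio varies with $v_1$. All flags are generic.

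**M8.** Take $\dim W=3$ and $\dim U=2$, a complete flag $N_1\subset N_2$, and a line $N'$. Choose $v_s\in U$. Both vectors link, by re-extending functionals from $U$.

Let $\varphi_1,\varphi_2$ have kernels $N_2$ and $N_1+N'$. The first links by $(N_2)$, and the second by $(N_1)$ and $(N')$.

**M9.** Take $\dim W=4$. The arm $ii$ carries $U_2\subset U_1$, of dimensions $2,3$. The other arms carry a plane $N$ and a flag $N'_1\subset N'_2$, of dimensions $1,2$. Choose $v_s\in U_2$. Both vectors link, by re-extending functionals from $U_2$.

Work at the vertex $U_1$. Let $\varphi_1,\varphi_2$ have the distinct kernels
$$U_1\cap(N+N'_1),\qquad(U_1\cap N)+(U_1\cap N'_2).$$
The first links by $(N)$ and $(N'_1)$. For the second, extend it to kill $N$ and move along $U_1\cap N$. Then re-extend it to kill $N'_2$ and move along $U_1\cap N'_2$.

**M10.** Take $\dim W=5$ and $\dim U=3$. The other arms carry $N\subset P$, of dimensions $2,4$, and $N'_1\subset N'_2\subset N'_3$, of dimensions $1,2,3$. Work at $U$, and choose $v_s\in U\cap P$.

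Given a functional on $U$, extend it to kill $N$. Use $(P)$ to make it kill the line $U\cap N'_3$, and then re-extend it from $U$ to kill $N'_3$. Thus both vectors link.

Let $\varphi_1,\varphi_2$ have the distinct kernels
$$U\cap(N+N'_2),\qquad\bigl(U\cap(N+N'_1)\bigr)+(U\cap N'_3).$$
The first links by $(N)$ followed by $(N'_2)$. For the second, extend it to kill $N+N'_1$, and move $v_1$ along $U\cap(N+N'_1)$ by $(N)$ followed by $(N'_1)$. Then re-extend it to kill $N'_3$, and use $(N'_3)$.

This proves Proposition 5.2. ∎

## 6. The classification

**Proposition 6.1.** *If $Q$ has no forbidden minor, then $Q$ or $Q^{\rm op}$ has type I or II.*

*Proof.* By M0, $Q$ is a tree. Paths have type I.

**Three leaves.** Call an arm *pure* if it uses only one letter. By M2, some arm is pure. If two pure arms use the same letter, then $Q$ or $Q^{\rm op}$ has type I. Two cases remain.

First suppose exactly one arm is pure. Up to opposites,
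$$Q=S(i^k,[\alpha,\beta],[\alpha',\beta']),$$
with all parameters positive and $\beta\le\beta'$. If $\beta'=1$, we have (a). Otherwise M3 forces $k=1$, and M4 forces $\beta=1$. If $\beta'=2$, we have (c). If $\beta'\ge3$, then M5 forces $\alpha=1$ and M6 forces $\beta'=3$. This is (e).

Next suppose $Q=S(i^k,o^l,[\alpha,\beta])$, with $\alpha,\beta\ge1$. By M3, $k=1$ or $l=1$. Up to opposites, $l=1$. If $k=1$ we have (b), and if $\beta=1$ we have (a). Otherwise the opposite of M5 forces $k=2$. If $\beta=2$, we have (d). If $\beta\ge3$, the opposite of M7 forces $\alpha=1$. Then $Q^{\rm op}=S(i,[\beta,1],oo)$ satisfies (c).

**At least four leaves.** Any four leaves span a subtree with four *legs*, running from the leaves to the nearest branch points of that subtree. By M1, we cannot choose one arrow from each leg so that exactly two point outwards. In particular, after passing to the opposite if necessary, at most one leaf of $Q$ is a sink.

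It follows that at most one of any four legs contains an outward arrow. Otherwise choose two such legs, including the leg of the sink leaf if it is present. The other two end in sources, giving M1.

Suppose the spine had three ends. Leaves at or beyond them would span a star with an outward arrow in each arm. Adding a fourth leaf keeps at least two of these arms as legs, a contradiction. So the spine is a path or a vertex.

Similarly, at most one leaf lies in the parts attached to interior vertices of the spine. Two such leaves, together with leaves at or beyond the two ends, would give the same contradiction.

Thus either $Q$ has type I, or there is exactly one interior attachment, a path $i^k$. In the latter case one of the other branches, say $B$, is not a path. It has $o^{\beta(B)}Y$ as a minor. By M8, $\beta(A)=1$.

If $\beta(B)=1$, we have (a). Otherwise M8 forces $A$ to be a path, and M9 forces $k=1$. If $\beta(B)=2$, we have (c). If $\beta(B)\ge3$, then M10 forces $A=o$, which is (b). ∎

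**Proof of Theorems 1.1 and 1.2.** Vector space duality identifies $R(Q)$ with $R(Q^{\rm op})$ and transports the functors $\Phi_j$. Proposition 4.1 and Theorem 3.4 therefore show that (5) implies (3) and the conclusions of Theorem 1.2.

The implications (3) ⇒ (1) ⇒ (2) are immediate. Lemma 5.1 and Proposition 5.2 give (2) ⇒ (4), and Proposition 6.1 gives (4) ⇒ (5). The assertion about algebraic representations follows from Theorem 3.4 and Lemma 5.1. ∎

Finally, no forbidden quiver is a minor of another, so all 74 are needed. Proper connected minors of M1–M7 are Dynkin, as are the connected minors of M8–M10 with at most three leaves. In M8–M10, three of the four legs are purely inward, which excludes M1 and the opposite wild quivers as minors. The pairs of legs away from the fork are $(i,oo)$, $(ii,o)$ and $(i,[1,1])$, and none contracts to another.

## References

[BBS] R. Bindua, T. Brüstle, L. Scoccola, *Decomposing zero-dimensional persistent homology over rooted tree quivers*, arXiv:2411.19319.

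[DS] G. Dalezios, J. Šťovíček, *Linear Reedy categories, quasi-hereditary algebras and model structures*, arXiv:2409.06823.

[H1] M. Herschend, *On the representation ring of a quiver*, Algebr. Represent. Theory 12 (2009).

[H2] M. Herschend, *On the representation rings of quivers of exceptional Dynkin type*, Bull. Sci. Math. 132 (2008).

[Ho] M. Hovey, *Model Categories*, Amer. Math. Soc., 1999.

[KM] V. Katter, N. Mahrt, *Reduced representations of rooted trees*, J. Algebra 413 (2014), 41–49.

[K1] R. Kinser, *The rank of a quiver representation*, J. Algebra 320 (2008); arXiv:0711.1135.

[K2] R. Kinser, *Rank functions on rooted tree quivers*, Duke Math. J. 152 (2010), 27–92; arXiv:0807.4496.

[KS] R. Kinser, R. Schiffler, *Idempotents in representation rings of quivers*, Algebra Number Theory 6 (2012), 967–994.

[R] C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991), 209–223.
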